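\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pL}{\pi_p^{\mathrm L}}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}
\title[A short proof of the sup-norm test]{A short proof of the sup-norm test\\
for Lipschitz summability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Pellegrino and Teixeira proved that the Lipschitz $p$-summing norm of a
map on a Banach space is determined by its compositions with contractions
on the spaces $\ell_\infty^n$. We give a short elementary proof. A sparse
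random graph and a counting argument replace random lifts, expanders and
concentration, and a minimax formula replaces a transfinite extension.
We also prove in full their negative answers to three problems of Farmer
and Johnson. For the problem on integral maps, an average over the
discrete cube replaces Grothendieck's inequality and the divergence theorem.
\end{abstract}
\maketitle

\section{Introduction}

In the linear theory founded by Grothendieck and Pietsch, operators into
Hilbert space are automatically $1$-summing on $L_1$ and $2$-summing on
$C(K)$, the $2$-summing and $2$-integral operators coincide, and
$p$-summing norms can be computed on $\ell_{p'}$, where $1/p+1/p'=1$; see
\cite{DJT}. Farmer and Johnson \cite{FJ} introduced Lipschitz $p$-summing
maps and asked, in their Problems~4, 2, and~5, for nonlinear versions of
these facts.

Pellegrino and Teixeira \cite{PT} recently answered all three questions in
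the negative. Their leading result is the exact formula in
Theorem~\ref{thm:testing} below. The purpose of this note is a simpler
proof of that formula, which occupies Section~\ref{sec:testing}. The later
sections prove the other theorems announced in the introduction of
\cite{PT}. All the theorems are theirs, but no result of \cite{PT} is
assumed.

Scalars are real, and a contraction is a $1$-Lipschitz map. Fix
$1\le p<\infty$. A \emph{test} in a metric space $X$ is a finite family
$\tau=(x_i,y_i,w_i)_i$ with $x_i,y_i\in X$, $w_i\ge0$ and $\sum_iw_i=1$.
For a map $T$ from $X$ to a metric space, put
\[
 \|T\|_\tau=\Big(\sum_iw_i\,d(Tx_i,Ty_i)^p\Big)^{1/p},\qquad
 |\tau|=\sup\{\|g\|_\tau:\ g:X\to\R,\ \Lip(g)\le1\}.
\]
Then $\pL(T)$ is the best constant $C\in[0,\infty]$ in
$\|T\|_\tau\le C|\tau|$. Clearly $\pL(T\circ F)\le\pL(T)\Lip(F)$. A scalar
contraction $g$ on a subset extends to $X$ by McShane's formula
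$z\mapsto\inf_x(g(x)+d(z,x))$, so $|\tau|$ may be computed on any set
containing the endpoints. We write $\pi_p$ for the linear $p$-summing norm
and $Q_N=\{0,1\}^N\subset\ell_1^N$ for the Hamming cube.

\begin{theorem}[{\cite[Theorem~1.1]{PT}}]\label{thm:testing}
Every Lipschitz map $T$ from a Banach space $X$ to a metric space satisfies
\[
 \pL(T)=\sup\{\pL(T\circ F):\ n\ge1,\ F:\ell_\infty^n\to X,\ \Lip(F)\le1\}
 \qquad(1\le p<\infty).
\]
It suffices to use bounded maps $F$ with finite-dimensional range.
\end{theorem}

We keep from \cite{PT} the plan of labeling a graph of large girth by the
points of a test, extending the labels to a neighborhood of the graph, and
cutting off. The three substantial steps are done differently.

First, the graph in \cite{PT} has an expander over each label and a perfect
matching between any two labels. Its existence rests on the Amit--Linial
expansion theorem \cite{AL} and a Poisson limit law for cycles in random
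lifts \cite{GJR}. We need only an edge between any two large sets, which
Erd\H os's deletion argument \cite{Erdos} supplies in a few lines. Second,
no concentration estimate is proved. We truncate the metric and discard
the extreme values of a scalar function over each label. This use of
sparse graphs is modeled on the sparse incomparability lemma for graph
homomorphisms \cite{NR,NZ}. Third, the retraction onto the graph is built
in \cite{PT} point by point in an infinite-dimensional space, by Helly's
property and the maximality principle, and then transferred to finite
dimension. Here one formula defines it on $\ell_\infty^n$. The formula is
the minimax center with additive weights from location theory, whose
behavior on trees is classical \cite{Goldman,Handler}.

\begin{theorem}[{\cite[Theorem~1.4]{PT}}]\label{thm:cubes}
If $U:X\to Y$ is a bounded linear map of Banach spaces and $1\le p<\infty$,
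then $\pi_p(U)$, finite or not, is the supremum of $\pL(U\circ F)$ over all
contractions $F:Q_N\to X$, $N\ge1$, and its maximum over all contractions
$F:\ell_1\to X$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{PT}}]\label{thm:smooth}
Let $E$ be $\ell_1$, or $C(K)$ with $K$ infinite, compact and Hausdorff.
The formula of Theorem~\ref{thm:testing} holds with $E$ in place of
$\ell_\infty^n$. Each infinite-dimensional Banach space $Y$ admits a
Fr\'echet $C^\infty$ contraction $E\to Y$ that has relatively compact range
and is not Lipschitz $p$-summing for any finite $p$.
\end{theorem}

This settles Problem~4. We deduce both theorems from
Theorem~\ref{thm:testing} by short forms of the parity and gluing
constructions in \cite[Sections~11 and~7]{PT}. The former uses the coset
matchings of Khot and Naor \cite{KN}.

\begin{theorem}[{\cite[Theorem~1.5]{PT}}]\label{thm:integral}
For some compact countable $M\subset c_0$ and some separable reflexive
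space $Y$ of cotype two, there is a Lipschitz $1$-summing map $T:M\to Y$
with no Lipschitz extension $c_0\to Y^{**}$. It is Lipschitz $2$-summing,
but not Lipschitz $q$-integral for any $1\le q<\infty$.
\end{theorem}

The target norm, which goes back to Kalton \cite{Kalton} and Mendel and
Naor \cite{MN}, and the summing estimate are adapted from \cite{PT}. In
place of a net of the sphere we use a two-layer cube, in the manner of
Johnson, Lindenstrauss and Schechtman \cite{JLS} and Naor and Rabani
\cite{NaorRabani}. The obstruction to extension becomes the single line
\eqref{eq:average}, with no smoothing, trace estimate or divergence theorem.

\begin{theorem}[{\cite[Theorem~1.6]{PT}}]\label{thm:six}
Let $1\le p<\infty$. The vertex set $M$ of $K_{3,3}$, with its path metric,
has $\pL(\Id_M)=3^{1/p}$. For each uniformly convex space $V$ there is
$C<3^{1/p}$ such that $\pL(S)\le C$ for all contractions $S$ from finite
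subsets of $V$ to $M$.
\end{theorem}

The case $V=\ell_{p'}$, $1<p<\infty$, settles Problem~5. Here we only
recast the argument of \cite{PT} in terms of distance functions.

The proof of Theorem~\ref{thm:testing} uses nothing beyond McShane's
formula. Later we use that $\pL=\pi_p$ on linear operators and that
$\pi_q^{\mathrm L}\le\pL$ for $p\le q$ \cite[Theorem~2 and Section~2]{FJ},
together with textbook facts stated where they are needed.

\section{Sparse graphs in sup-norm spaces}\label{sec:testing}

A metric graph is a finite simple graph, not necessarily connected, whose
edges are intervals of positive length. The first lemma provides the
graph, and the second extends maps defined on it.

\begin{lemma}\label{lem:graph}
Given $k\ge3$ and $\alpha>0$, for all large $n$ there is a graph on $n$
vertices in which every cycle has more than $k$ edges and any two disjoint
sets of at least $\alpha n$ vertices are joined by an edge.
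\end{lemma}

\begin{proof}
Put $\beta=8/\alpha^2$ and choose each edge independently with probability
$\beta/n$. The probability that some two disjoint sets of at least
$\alpha n/2$ vertices are not joined is at most $3^ne^{-2n}$. The expected
number of cycles with at most $k$ edges is at most $\sum_{i=3}^k\beta^i$.
By Markov's inequality, for large $n$ some outcome has no such pair of sets
and at most $\alpha n/2$ such cycles. Mark a vertex on each of these cycles
and delete all edges at marked vertices. A set of at least $\alpha n$
vertices contains at least $\alpha n/2$ unmarked ones, so the resulting
graph has both properties.
\end{proof}

\begin{lemma}\label{lem:center}
Let $0<\eta\le1$, $D>0$ and $R=16D/\eta^2$. Let $G$ be a metric graph with
vertex set $V$ whose cycles are longer than $2R$, and let $d$ be the
minimum of $R$ and the path distance. Suppose that $b:G\to X$ is a
contraction on each edge and $\|b\|\le D$. Then $b|_V=F\circ j$ for some
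$(1+\eta)$-Lipschitz maps $j:(V,d)\to\ell_\infty^V$ and
$F:\ell_\infty^V\to[0,1]\cdot b(G)$.
\end{lemma}

\begin{proof}
For $v\in V$, $z\in\ell_\infty^V$ and $t\in G$, put
\[
 j(v)=\big((1+\eta)\,d(v,a)\big)_{a\in V},\qquad
 h_z(t)=\max_{a\in V}\big(d(t,a)-z_a\big),
\]
and let $c(z)$ be any point at which $h_z$ attains its minimum on the
compact space $G$. Call $a$ \emph{active} at $t$ if it attains the maximum
in $h_z(t)$. Set $\rho=2D/\eta$. We show that $c$ is a contraction on the
ball of radius $\rho$ about $j(o)$, for each $o\in V$.

For $z$ in this ball, the term $a=o$ and the triangle inequality give
\begin{equation}\label{eq:local}
 h_z(t)\ge d(t,o)-\rho,\qquad d(t,a)-z_a\le d(t,o)-\eta\,d(o,a)+\rho .
\end{equation}
Hence every active vertex lies within $2\rho/\eta=R/4$ of $o$. So does
$c(z)$, because $d(c(z),o)-\rho\le h_z(c(z))\le h_z(o)\le\rho$. The same
estimate with $0$ in place of $\rho$ shows that $c(j(o))=o$.

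Let $z,z'$ lie in the ball, with $c=c(z)$ and $c'=c(z')$ distinct, and let
$\gamma$ be a shortest path from $c$ to $c'$. A small step from $c$ along
$\gamma$ cannot decrease all the active terms of $h_z$, since $c$ is a
minimizer. So for some $a$ active at $c$, a shortest path from $c$ to $a$,
possibly trivial, does not start along $\gamma$. The resulting path from
$a$ through $c$ to $c'$ does not backtrack and has length at most $R$. It
is therefore a shortest path, for otherwise $G$ would contain a cycle of
length at most $2R$. Thus
\[
 h_z(c')\ge d(c',a)-z_a=d(c',c)+d(c,a)-z_a=d(c,c')+h_z(c).
\]
Symmetrically, $h_{z'}(c)\ge d(c,c')+h_{z'}(c')$. Adding the two
inequalities and using $|h_z-h_{z'}|\le\|z-z'\|$, we get
$d(c,c')\le\|z-z'\|$.

Now define
\[
 F(z)=\Big(1-\frac\eta D\dist\big(z,j(V)\big)\Big)_+\,b(c(z)).
\]
Then $F\circ j=b|_V$. The map $F$ is $(1+\eta)$-Lipschitz on each of the
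balls above and vanishes where $\dist(z,j(V))\ge\rho/2$. It is thus locally
$(1+\eta)$-Lipschitz, and subdivision of segments gives the global bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
Let $\Lambda$ be the supremum over bounded contractions with
finite-dimensional range. We may assume $\Lambda<\infty$, and must show
that $\|T\|_\tau\le\Lambda|\tau|$ for each test $\tau=(x_i,y_i,w_i)_i$. Let
$S$ be its set of endpoints; we may assume $|S|\ge2$. Fix
$\eta,\delta\in(0,1)$ and put $D=\max_{x\in S}\|x\|$ and $R=16D/\eta^2$.

For large $N$, apply Lemma~\ref{lem:graph} on $V=S\times\{1,\dots,N\}$,
with $\alpha=\delta/|S|$ and with $k\|x-y\|\ge2R$ for all distinct
$x,y\in S$. Delete the edges inside each fiber
$V_x=\{x\}\times\{1,\dots,N\}$, and give each edge between $V_x$ and $V_y$
length $\|x-y\|$. Let $b$ equal $x$ on $V_x$ and be affine on edges, and
take $d,j,F$ from Lemma~\ref{lem:center}. The test
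\[
 \tau'=\big(j(x_i,m),\,j(y_i,m),\,w_i/N\big)_{i,m}
\]
consists of $N$ copies of $\tau$, and $\|T\circ F\|_{\tau'}=\|T\|_\tau$.

To estimate $|\tau'|$, let $g$ be a scalar contraction on $(V,d)$. Call
$u\in V_x$ \emph{extreme} if one of the sets $V_x\cap\{g\ge g(u)\}$ and
$V_x\cap\{g\le g(u)\}$ has fewer than $\delta N$ elements. Each fiber has
at most $2\delta N$ extreme vertices. If $u\in V_x$ and $v\in V_y$ are not
extreme and $x\ne y$, an edge joins $V_x\cap\{g\ge g(u)\}$ to
$V_y\cap\{g\le g(v)\}$, whence $g(u)-g(v)\le\|x-y\|$. Consequently
$g(\cdot,m)$ is a contraction on $S$ for all but at most $2\delta|S|N$
values of $m$. For the other values its increments are at most $R$, because
$d\le R$. Since $\Lip(j)\le1+\eta$, this proves
\[
 |\tau'|\le(1+\eta)\big(|\tau|^p+2\delta|S|R^p\big)^{1/p}.
\]
As $z\mapsto F(z/(1+\eta))$ is a bounded contraction with
finite-dimensional range, $\pL(T\circ F)\le(1+\eta)\Lambda$. Therefore
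\[
 \|T\|_\tau\le(1+\eta)^2\Lambda\big(|\tau|^p+2\delta|S|R^p\big)^{1/p}.
\]
The number $R$ does not depend on $\delta$. Let $\delta\to0$ and then
$\eta\to0$.
\end{proof}

\section{Passage to Hamming cubes}\label{sec:cubes}

Theorem~\ref{thm:testing} moves every test into $\ell_\infty^n$, and
contractions into that space extend one coordinate at a time.

\begin{lemma}\label{lem:cube}
Let $T$ be as in Theorem~\ref{thm:testing} and $0\le C<\pL(T)$. There are
$N\ge1$, $t>0$ and a bounded contraction $F:\ell_1^N\to X$ with
finite-dimensional range such that $\pL(T\circ F|_{tQ_N})>C$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:testing} gives a bounded contraction
$F_0:\ell_\infty^n\to X$ with finite-dimensional range and a test
$\tau=(x_i,y_i,w_i)_i$ with $\|T\circ F_0\|_\tau>C|\tau|$. Both sides are
continuous in the endpoints, which we may thus take in a finite box $S$ of
a lattice $\varepsilon\Z^n$. Join points of $S$ at distance $\varepsilon$,
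and let $J$ be the set of edges. A shortest path from $x$ to $y$ has
$\|x-y\|/\varepsilon$ edges.

Fix $o\in S$ and let $H_x\subset\{0,1\}^J$ consist of the edge sets whose
set of odd-degree vertices is $\{o\}\triangle\{x\}$. If $u\in H_x$ and
$v\in H_y$ with $x\ne y$, then $x,y$ are the only odd vertices of
$u\triangle v$, which therefore contains a path joining them. Conversely,
symmetric difference with a fixed shortest path maps $H_x$ bijectively onto
$H_y$, and $H_o$ is nonempty. For $m\ge1$ put $N=m|J|$, $t=\varepsilon/m$
and $V_x=tH_x^m\subset tQ_N$. Then $\dist(V_x,V_y)\ge\|x-y\|$, and some
bijection $V_x\to V_y$ moves every point by $\|x-y\|$.

The first fact yields a contraction $P:\ell_1^N\to\ell_\infty^n$ equal to
$x$ on $V_x$. By the second, the means $\bar g(x)$ over $V_x$ of a scalar
contraction $g$ form a contraction on $S$. Put $\Delta=\varepsilon|J|$.
Changing one of the $m$ factors changes $g$ by at most $\Delta/m$, so the
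Efron--Stein inequality \cite[Corollary~3.2]{BLM} bounds its variance on
$V_x$ by $m(\Delta/m)^2$. Also $|g-\bar g(x)|\le\Delta$ there. Thus
$g-\bar g(x)$ has $L_p$ norm at most $\Delta m^{-1/\max\{2,p\}}$ for the
uniform probability on $V_x$. Form $\tau'$ by spreading each weight $w_i$
evenly over $V_{x_i}\times V_{y_i}$. By Minkowski's inequality,
\[
 |\tau'|\le|\tau|+2\Delta m^{-1/\max\{2,p\}},\qquad\text{while}\quad
 \|T\circ F_0\circ P\|_{\tau'}=\|T\circ F_0\|_\tau .
\]
Take $F=F_0\circ P$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Every contraction $F$ has $\pL(U\circ F)\le\pL(U)=\pi_p(U)$. If $F,t$ come
from Lemma~\ref{lem:cube} with $T=U$, then $u\mapsto F(tu)/t$ is a
contraction on $Q_N$, and by linearity its composition with $U$ has summing
norm greater than $C$. This gives the supremum. Next take contractions
$F_k:\ell_1^{N_k}\to X$ with $\pL(U\circ F_k)\to\pi_p(U)$. On
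$\ell_1=(\bigoplus_k\ell_1^{N_k})_{\ell_1}$, the contraction
$(z_k)\mapsto\sum_k(F_k(z_k)-F_k(0))$ restricts to a translate of $F_k$ on
the $k$th block, so it attains the maximum.
\end{proof}

\section{Smooth maps on \texorpdfstring{$C(K)$ and $\ell_1$}{C(K) and l1}}

If $E=C(K)$, let $E_n=\ell_\infty^n$ and let $\varphi_0,\varphi_1,\dots$ be
evaluations at distinct points. If $E=\ell_1$, let $E_n=\ell_1^n$ and use
the coordinate functionals. In both cases
$(\varphi_0,\dots,\varphi_n):E\to E_{n+1}$ is a contraction with a linear
isometric right inverse $I_n$. For $C(K)$ it is given by Urysohn functions
with disjoint supports.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Precomposition with $(\varphi_0,\dots,\varphi_n)$ preserves $\pL$, so the
first assertion follows from Theorem~\ref{thm:testing} and
Lemma~\ref{lem:cube}.

The Dvoretzky--Rogers theorem \cite[Theorem~2.18]{DJT} says that
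$\pi_k(\Id_Y)=\infty$ for all $k\ge1$. The same two results therefore give
bounded contractions $H_k:E_{n_k}\to Y$ with finite-dimensional range and
$\pi_k^{\mathrm L}(H_k)>k$. This inequality is witnessed by one test, so it
survives a fine mollification, and we may take $H_k$ smooth. Replacing
$H_k$ by $rH_k(\cdot/r)$ with $r$ small, we may also assume
$\|H_k\|\le1/k$. Fix a smooth $\theta:\R\to[0,1]$ supported in
$[-\frac13,\frac13]$ with $\theta(0)=1$, and put
\[
 U(f)=\sum_{k\ge1}\theta\big(\varphi_0(f)-k\big)\,
       H_k\big(\varphi_1(f),\dots,\varphi_{n_k}(f)\big).
\]
Locally at most one term is nonzero, so $U$ is $C^\infty$ and
$\Lip(U)\le1+\|\theta'\|_\infty$. Its range is totally bounded, since the
$k$th term has finite-dimensional range and norm at most $1/k$. Finally,
$U(I_{n_k}(k,z))=H_k(z)$, so $\pL(U)\ge\pi_k^{\mathrm L}(U)>k$ for all
integers $k\ge p$. Divide $U$ by $1+\|\theta'\|_\infty$.
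\end{proof}

\section{A summing map on a two-layer cube}

Let $\Lip_0(Y)$ be the space of scalar Lipschitz functions on $Y$ that
vanish at zero, and $\delta_Y:Y\to\Lip_0(Y)^*$ the evaluation map. In
\cite{FJ}, $T:M\to Y$ is called Lipschitz $q$-integral when
$\delta_Y\circ T$ factors as
\begin{equation}\label{eq:factor}
 M\xrightarrow{\ A\ }L_\infty(\mu)\hookrightarrow L_q(\mu)
  \xrightarrow{\ B\ }\Lip_0(Y)^*
\end{equation}
with $\mu$ a probability and $A,B$ Lipschitz.

\begin{lemma}\label{lem:block}
For each integer $k\ge1$ there are a finite-dimensional sup-norm space $E$,
a finite set $M\subset E$, a finite-dimensional subspace $Z$ of
$\ell_2\oplus_2\ell_1$, and $f:M\to Z$ such that $\pi_1^{\mathrm L}(f)\le6$
and all extensions $F:E\to Z$ of $f$ have $\Lip(F)\ge k/2$.
\end{lemma}

\begin{proof}
Put $n=k^4$, $\Omega=\{-1,1\}^n$ and
$E=\ell_\infty^\Omega\oplus_\infty\ell_\infty^\Omega$. For $x\in\Omega$ let
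$a(x)=(\langle r,x\rangle)_{r\in\Omega}$, so that
$\|a(x)-a(y)\|_\infty=\|x-y\|_1$. Let $M$ consist of the points
$m_x=(a(x),ke_x)$, define
\[
 f(m_x)=(x,ke_x)\in\ell_2^n\oplus_2\ell_1^\Omega,
\]
and let $Z$ be the span of $f(M)$.

For $r\in\Omega$ and $W\subset\Omega$, the functions
$m_x\mapsto\langle r,x\rangle$ and $m_x\mapsto k\mathbf1_W(x)$ are
contractions. Choose $r$ and $W$ uniformly. For $x\ne y$, the first has
mean absolute increment at least $\|x-y\|_2/\sqrt3$, by Khintchine's
inequality, and the second has mean absolute increment $k/2$. Since
$\|f(m_x)-f(m_y)\|\le\|x-y\|_2+2k$, summing over a test gives
$\pi_1^{\mathrm L}(f)\le\sqrt3+4$.

Every $(v,w)\in Z$ satisfies $v=k^{-1}\sum_xw_xx$, and so
$\|v\|_\infty\le\|(v,w)\|/k$. Let $F$ be an $L$-Lipschitz extension and
$v(x)$ the first component of $F(a(x),0)$. Comparison with $m_x$ gives
$\|v(x)-x\|_2\le Lk$. If $x^i$ is $x$ with its $i$th sign reversed, then
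$\|v(x)-v(x^i)\|_\infty\le2L/k$. Averaging over $x\in\Omega$,
\begin{equation}\label{eq:average}
 n-Lk\sqrt n\le\E\langle v(x),x\rangle
 =\frac12\sum_{i=1}^n\E\,x_i\big(v_i(x)-v_i(x^i)\big)\le\frac{nL}k .
\end{equation}
As $k\sqrt n=n/k$, this says $L\ge k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
For $j\ge1$ take $E_j,M_j,Z_j,f_j$ from Lemma~\ref{lem:block} with $k=4^j$.
After translations and a common dilation of source and target, $0\in M_j$,
$f_j(0)=0$ and $\diam M_j\le1/j$. Then $M=\bigcup_jM_j$ is compact and
countable in $c_0=(\bigoplus_jE_j)_{c_0}$. The space
$Y=(\bigoplus_jZ_j)_{\ell_2}$ is separable and reflexive. It has cotype
two, because the inequality $\sum\|y_i\|^2\le C\,\E\|\sum\pm y_i\|^2$ holds
in $\ell_1$ and $\ell_2$ \cite[Chapter~11]{DJT} and passes to subspaces and
$\ell_2$-sums with the same constant.

The coordinate projection $P_j$ maps $M$ contractively onto $M_j$. By the
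triangle inequality, $T=\sum_j2^{-j}f_j\circ P_j$ has
$\pi_2^{\mathrm L}(T)\le\pi_1^{\mathrm L}(T)\le6$. An $L$-Lipschitz
extension $c_0\to Y^{**}=Y$ would give a $2^jL$-Lipschitz extension
$E_j\to Z_j$ of $f_j$. Then $L\ge2^{j-1}$ for all $j$, which is impossible.

Suppose that \eqref{eq:factor} holds. McShane's formula, with the infimum
taken in the order-complete lattice $L_\infty(\mu)$, extends $A$ to a
Lipschitz map on $c_0$. Compose it with the remaining maps in
\eqref{eq:factor} and with the restriction $\Lip_0(Y)^*\to Y^{**}$. The
result is a Lipschitz extension of $T$, a contradiction.
\end{proof}

\section{The six-point space}

If a random scalar contraction $g$ satisfies
$\E|g(z)-g(z')|^p\ge\kappa\,d(Sz,Sz')^p$ for all $z,z'$, then summation
over a test gives $\pL(S)\le\kappa^{-1/p}$. We apply this twice.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
For $\Id_M$, the function $d(\cdot,a)$ with $a$ uniform in $M$ gives
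$\kappa=1/3$. Conversely, let $\tau$ weight the six pairs at distance two
equally, so that $\|\Id_M\|_\tau=2$. The oscillations $\alpha,\beta$ of a
scalar contraction $g$ on the two sides satisfy $\alpha+\beta\le2$, so
$\|g\|_\tau^p\le(2\alpha^p+2\beta^p)/6\le2^p/3$. Hence
$\pL(\Id_M)=3^{1/p}$.

By uniform convexity there is $\varepsilon\in(0,1)$ with
$(1-\varepsilon)^p>1/3$ such that $\|v+w\|<1$ whenever
$\|v\|,\|w\|\le1+\varepsilon$ and $\|v-w\|\ge2$. Since
$v_2-v_3=(v_1+v_2)-(v_1+v_3)$, no ball of radius $1+\varepsilon$ contains
three $2$-separated points.

Let $S$ be as in the theorem. For each of the $18$ ordered pairs $(a,b)$ of
adjacent vertices put
\[
 g_{ab}(z)=\begin{cases}
 \min\{\dist(z,S^{-1}(a)),\,1+\varepsilon\},&Sz=b,\\
 d(Sz,a),&Sz\ne b,
 \end{cases}
\]
where $\dist(z,\varnothing)=\infty$. This is a contraction on $S^{-1}(b)$
and on its complement. If $Sz=b$ and $Sz'=a$, the increment is
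$g_{ab}(z)\le\|z-z'\|$. If $Sz=b$ and $Sz'\notin\{a,b\}$, both values lie
in $[1,2]$ and $\|z-z'\|\ge1$. So $g_{ab}$ is a contraction.

When $d(Sz,Sz')=1$, all $18$ increments are at least $1-\varepsilon$. When
$d(Sz,Sz')=2$, the six functions with $a\in\{Sz,Sz'\}$ have increment $2$.
In that case the ball of radius $1+\varepsilon$ about $z$ misses
$S^{-1}(a)$ for some neighbor $a$ of $b=Sz$, and this $g_{ab}$ has
increment $\varepsilon$. A uniformly chosen pair $(a,b)$ thus gives
\[
 \kappa=\min\Big\{(1-\varepsilon)^p,\
 \frac13+\frac{\varepsilon^p}{18\cdot2^p}\Big\}>\frac13.\qedhere
\]
\end{proof}

\end{document}
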